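\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\X}{{\sf X}}
\newcommand{\E}{{\sf E}}
\newcommand{\Prob}{{\sf P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\cf}{\check f}
\newcommand{\cF}{\check F}
\newcommand{\cmu}{\check\mu}
\newcommand{\clH}{\mathcal{H}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clM}{\mathcal{M}}
\newcommand{\clU}{\mathcal{U}}
\newcommand{\Lv}{L_\infty^v}
\newcommand{\LWo}{L_\infty^{W_0}}
\newcommand{\op}[1]{|\!|\!|#1|\!|\!|}

\title{\large\bf An Elementary Proof of the Multiplicative Ergodic Theorem\\
for Multiplicatively Regular Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
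\maketitle

\begin{abstract}
We give a short proof of the multiplicative ergodic theorem of Kontoyiannis
and Meyn for Markov chains satisfying their condition (DV3+).
\begin{description}
\item \textit{Multiplicative Ergodicity}:
The normalized powers of $e^{F(x)}P(x,dy)$ converge geometrically, uniformly
over norm-bounded sets of (possibly unbounded) functionals $F$. The proof uses
the ordinary ergodic theorem for $P$, the Hahn--Banach theorem and the
Cauchy--Schwarz inequality. It needs no compact operators, regeneration or
twisted chains.
\item \textit{Null Sets}:
The theorem as originally printed can fail on a null set of initial states. We
prove it outside one fixed null set under the original hypotheses, and at every
state under a further condition which is also necessary.
\item \textit{Large Deviations}:
The version with complex parameters and the large deviations principle in the
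$\tau^{W_0}$-topology are derived as consequences.
\end{description}
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

Consider a discrete-time Markov chain $\bfPhi=\{\Phi(t)\}$ with transition
kernel $P$ on a Polish space $\X$. All sets and functions on $\X$ are Borel. The
chain is taken to be \emph{$\psi$-irreducible and aperiodic}: if $\psi(A)>0$ and
$x\in\X$, then $P^t(x,A)>0$ for all large $t$. The measure $\psi$ is maximal
with this property. A set $C$ is \emph{small} if some mixture of the kernels
$P^t(x,\cdot)$ dominates a fixed nonzero measure for all $x\in C$ (such sets are
called petite in \cite{MT}). We write $\tau_A=\inf\{t\ge1:\Phi(t)\in A\}$. For a
weight $w\ge1$, $L_\infty^w$ is the Banach space of functions with
$\|g\|_w:=\sup|g|/w<\infty$.

The only result we take from the theory of Markov chains is the following case
of \cite[Theorem~14.0.1]{MT}. It gives neither a rate nor any uniformity in $x$.

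\begin{theorem}[Ergodicity]\label{t:erg}
Suppose that $PV\le V-\delta+b\ind_C$, where $V\colon\X\to[0,\infty)$,
$\delta>0$, $b<\infty$ and $C$ is small. Then there is an invariant probability
measure $\pi$, and
\[
d_n(x):=\sup_A|P^n(x,A)-\pi(A)|\to0,\qquad x\in\X .
\]
\end{theorem}

The convergence shows that $\pi$ is unique and, by maximality, that
$\pi\prec\psi$. Conversely, $\psi(A)>0$ implies
$\pi(A)=\sum_{n\ge1}2^{-n}\pi P^n(A)>0$. So $\pi$ and $\psi$ have the same
\emph{null sets}.

\subsection{Multiplicative Ergodic Theory}

Let $\clH(G)=\log(Pe^G)-G$ be the nonlinear generator. The hypothesis of
Kontoyiannis and Meyn \cite{KM} is the following.

\begin{quote}
\textbf{(DV3+)}
(i) There are functions $V,W\colon\X\to[1,\infty)$, with $W$ unbounded, a small
set $C$ and constants $\delta,b>0$ such that $\clH(V)\le-\delta W+b\ind_C$.

(ii) Put $C_W(r)=\{W\le r\}$. For some $T_0\ge1$ and every $r$ there is a
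measure $\beta_r$ with $\beta_r(e^V)<\infty$ and
\[
\Prob_x\{\Phi(T_0)\in\cdot\,,\ \tau_{C_W(r)^c}>T_0\}\le\beta_r(\cdot),
\qquad x\in C_W(r).
\]
\end{quote}

By Jensen's inequality, Theorem~\ref{t:erg} applies. Throughout, $v=e^V$, and
$\|\cdot\|$ and $\op{\cdot}$ are the norm and the operator norm of $\Lv$. We fix
$W_0\ge1$ in $L_\infty^W$ such that $\sup_{\{W>r\}}W_0/W\to0$ as $r\to\infty$.
For $F\in\LWo$ we write
\[
f=e^F,\qquad P_f(x,dy)=f(x)P(x,dy),\qquad S_n=\sum_{t=0}^{n-1}F(\Phi(t)),
\]
so that $P_f^ng\,(x)=\E_x[e^{S_n}g(\Phi(n))]$. We also need the condition that
null sets are left faster than exponentially:
\[
\lim_{n\to\infty}\|P^n(v\ind_N)\|^{1/n}=0\quad\text{for every null set }N.
\tag{\textbf{N}}
\]
This is automatic when $\beta_r\prec\psi$ for all $r$.

\begin{theorem}[Multiplicative Ergodicity]\label{t:main}
Under {\rm (DV3+)}:
\begin{enumerate}
\item {\rm (Moments)} The chain is positive recurrent, and its unique invariant
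probability measure satisfies $\pi(e^V)<\infty$ and $\pi(e^{\delta W})<\infty$.
\item {\rm (Multiplicative regularity)} If $\psi(A)>0$, there are $\eta>0$ and
$c<\infty$ such that
\[
\log\E_x\Big[\exp\Big(\eta\sum_{t=0}^{\tau_A-1}W(\Phi(t))\Big)\Big]\le V(x)+c,
\qquad x\in\X.
\]
\end{enumerate}
The next two statements hold for the restriction of the chain to an absorbing
set $\X_0$ with $\pi(\X_0)=1$, not depending on $F$. They hold on all of $\X$ if
and only if {\rm (N)} holds.
\begin{enumerate}
\setcounter{enumi}{2}
\item {\rm (Multiplicative ergodicity)} For each real $F\in\LWo$ there are
$\Lambda(F)\in\RR$ and $\cF\in L_\infty^V$ such that, for every $0<\eta\le1$ and
all $x$ and $n\ge1$,
\begin{equation}\label{e:main}
\big|\E_x[e^{S_n-n\Lambda(F)}]-e^{\cF(x)}\big|\le e^{\eta V(x)+B_0-b_0n}.
\end{equation}
The constants $b_0>0$ and $B_0<\infty$ depend on $\eta$, and depend on $F$ only
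through a bound on $\|F\|_{W_0}$.
\item {\rm (Multiplicative Poisson equation)} The operator
$\mathcal G\colon F\mapsto\cF$ satisfies
$\clH(\mathcal G(F))=-F+\Lambda(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts 1 and 2 are Lemma~\ref{t:dom} and Proposition~\ref{t:reg}. Under (N),
part 3 with $\eta=1$ and part 4 follow from Theorem~\ref{t:mmet}, with
$\Lambda(F)=\log\lambda$ and $\cF=\log\cf$. By Jensen's inequality, (DV3+) and
(N) remain true when $(V,\delta,b)$ is replaced by
$(1-\eta+\eta V,\eta\delta,\eta b)$. This gives \eqref{e:main} for every $\eta$,
with the same $\Lambda(F)$ and $\cF$, since the pointwise limit determines both.
The assertions about $\X_0$ and the necessity of (N) follow from
Proposition~\ref{t:null}.
\end{proof}

With $\eta=\min(1,\delta)$ in part 3, these are all the conclusions of
\cite[Theorem~1.2]{KM}. There they are stated on all of $\X$ without (N). The
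following example shows that a correction is needed.

\medskip\noindent\textbf{Example.}
Let $\X=\{-1,0,1,\dots\}$, let $\psi=\pi$ be a Poisson law, and set
\[
P(x,\cdot)=\pi\quad(x\ge0),\qquad P(-1,\cdot)=\tfrac12\delta_{-1}+\tfrac12\pi .
\]
Take $V(x)=W(x)=x+2$. Then $Pe^V$ is bounded, $\X$ is small and each $C_W(r)$ is
finite, so (DV3+) holds. Let $F=\ind_{\{-1\}}$. Since $\E_0[e^{S_n}]=1$,
\eqref{e:main} at $x=0$ forces $e^{\Lambda(F)}=1$. But
$\E_{-1}[e^{S_n}]\ge(e/2)^n$, so \eqref{e:main} fails at $x=-1$.

\medskip
The step of \cite{KM} that overlooks this is Proposition~2.8, where a spectral
projection is tested only against small measures, which do not charge null sets.
Since (N) is necessary, Theorem~\ref{t:main} gives the printed statement for
every chain for which it is true.

\paragraph{Earlier proofs.}
The proof in \cite{KM} approximates a power of $P_f$ by finite-rank kernels and
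deduces that the spectrum is discrete. It then uses Nummelin's Perron--Frobenius
theory and applies the local theory of \cite{KM03} to a twisted chain.
Quasi-compactness criteria of this kind are developed by Wu \cite{Wu}, Hennion
\cite{Hen} and Villemonais \cite{Vil}.

The most direct version of this route that we know is due to Ferr\'e, Rousset
and Stoltz \cite{FRS}, who assume a local strong Feller property and one-step
minorizations. They prove that a power of the kernel is compact, obtain an
eigenfunction from the Krein--Rutman theorem, and show that it is positive. They
then verify drift and minorization for the twisted chain and apply Harris's
theorem. A second route \cite{BCGM,CV} avoids compactness, but has as a
hypothesis a Harnack inequality for the iterates, uniformly in time.

\paragraph{The present proof.}
We start from the left eigenvector, which exists by the Hahn--Banach theorem
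alone. Cauchy--Schwarz then transfers two simple facts about $P$ to the
normalized kernel $K=P_f/\lambda$. The result is a dichotomy: after a fixed
number of steps of $K$, a function $0\le u\le v$ is either uniformly small or
above a fixed nonzero function. Positive and negative parts must therefore
cancel, and the eigenfunction appears at the end as $\lim K^n1$. The constants
in the dichotomy come from $P$, so uniformity in $F$ needs no separate argument.
The whole proof of parts 3 and 4 consists of Lemma~\ref{t:dom} and
Sections~\ref{s:dich}--\ref{s:conv}.

Several ingredients are borrowed. Lemma~\ref{t:krein} is Krein's theorem on
cones with an interior point \cite{KR}, which we reprove. The cancellation in
Section~\ref{s:conv} is the Doeblin--Harris argument \cite{HM}, in the two-norm
form of Ca\~nizo and Mischler \cite{CM}. Its use for non-conservative
semigroups, with a dual eigenvector as the conserved mass, appears in Fonte
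Sanchez, Gabriel and Mischler \cite[Section~6]{FGM}, the closest precedent for
that step. Our contribution is to obtain the input for this argument directly
from the untilted chain, with no prior spectral information.

\subsection{Large Deviations}

Let $L_n=\frac1n\sum_{t<n}\delta_{\Phi(t)}$, and let $\clM_1$ be the set of
probability measures on $\X$. The sets
\[
\{\nu\in\clM_1:\nu(|F|)<\infty,\ |\nu(F)-c|<\epsilon\},\qquad
F\in\LWo\text{ real},\ c\in\RR,\ \epsilon>0,
\]
generate the \emph{$\tau^{W_0}$-topology} and a $\sigma$-field $\mathcal F$.
Write $H$ for relative entropy and $[\nu\odot P](dx,dy)=\nu(dx)P(x,dy)$. The
Donsker--Varadhan rate function is
\[
I(\nu)=\inf\{H(\nu\odot\check P\,\|\,\nu\odot P):
\check P\text{ a transition kernel with }\nu\check P=\nu\}.
\]

\begin{theorem}[LDP for Empirical Measures]\label{t:ldp}
Under {\rm (DV3+)} and {\rm (N)}, $I$ is convex and has compact sublevel sets in
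the $\tau^{W_0}$-topology. For all $x\in\X$ and $E\in\mathcal F$,
\[
-\inf_{E^\circ}I\le\liminf_n\tfrac1n\log\Prob_x\{L_n\in E\}
\le\limsup_n\tfrac1n\log\Prob_x\{L_n\in E\}\le-\inf_{\bar E}I .
\]
\end{theorem}

This is \cite[Theorem~5.1]{KM}, and (N) is again necessary. The influence of
null sets on rate functions is familiar in the large deviations literature; see
\cite{dA,LW}. As in \cite{KM}, we use a projective limit theorem. The rate
function is identified through a formula of Donsker and Varadhan \cite{DV},
without passing to the bivariate chain. The discreteness of the whole spectrum
and the exact expansions in \cite{KM} are separate results, which we neither use
nor reprove.

\section{Structural Assumptions}

In this section only (DV3+) is assumed.

\subsection{Drift and Domination}

The drift condition gives $e^{\delta W}Pv\le e^bv$, and by iteration
\begin{equation}\label{e:drift}
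\E_x\Big[\exp\Big(\delta\sum_{t<n}W(\Phi(t))\Big)v(\Phi(n))\Big]\le e^{nb}v(x).
\end{equation}
Set $T=T_0+1$ and, for integers $r\ge1$, set $\gamma_r=\beta_rP$ and
$\epsilon_r=e^{Tb-\delta r}$. Then $\gamma_r(v)<\infty$ and $\epsilon_r\to0$.

\begin{lemma}\label{t:dom}
For every $r$ and every $u\ge0$ in $\Lv$,
\begin{equation}\label{e:dom}
P^Tu\le\epsilon_r\|u\|\,v+\gamma_r(u).
\end{equation}
Moreover, $P^nv\le c_0(2^{-n/T}v+1)$ for some $c_0<\infty$ and all $n$, and
$\pi(v)$ and $\pi(e^{\delta W})$ are finite.
\end{lemma}

\begin{proof}
Paths with $\Phi(0),\dots,\Phi(T_0)\in C_W(r)$ contribute at most $\beta_r(Pu)$
to $\E_x[u(\Phi(T))]$. On all other paths $\sum_{t<T}W(\Phi(t))>r$, so by
\eqref{e:drift} they contribute at most $\epsilon_r\|u\|v(x)$. This proves
\eqref{e:dom}.

If $\epsilon_r\le\frac12$, iteration gives $P^{kT}v\le2^{-k}v+2\gamma_r(v)$, and
$Pv\le e^bv$ covers the intermediate times. Hence
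$\pi(v\wedge j)=\lim_nP^n(v\wedge j)\le c_0$ for all $j$, so $\pi(v)\le c_0$.
Finally, $e^{\delta W}\le e^{\delta W}Pv\le e^bv$.
\end{proof}

\subsection{Multiplicative Regularity}

\begin{proposition}\label{t:reg}
Part 2 of Theorem~\ref{t:main} holds.
\end{proposition}

\begin{proof}
Let $Qg=P(\ind_{A^c}g)$, so that $Q^nv\,(x)=\E_x[v(\Phi(n));\tau_A>n]$. By
Lemma~\ref{t:dom}, $Q^nv\le2c_0v$ and $w:=\limsup_nQ^nv\le c_0$. Fatou's lemma
gives $w\le Qw\le Pw$, and so
\[
w\le P^n(\ind_{A^c}w)\to\pi(\ind_{A^c}w)\le\pi(A^c)\sup w .
\]
Since $\pi(A^c)<1$, we have $w=0$. By \eqref{e:dom},
$\op{Q^{n+T}}=\|Q^{n+T}v\|\le2c_0\epsilon_r+\gamma_r(Q^nv)$. Letting
$n\to\infty$ and then $r\to\infty$ shows that $\op{Q^n}\to0$, and the decay is
geometric by submultiplicativity. Thus $\tau_A<\infty$ a.s., and
$\Prob_x\{\tau_A=n\}\le B\rho^nv(x)$ for some $B<\infty$ and $\rho<1$. By
H\"older's inequality and \eqref{e:drift}, for $0<a<1$,
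\[
\E_x\Big[\exp\Big(a\delta\sum_{t<\tau_A}W(\Phi(t))\Big)\Big]
\le v(x)\sum_{n\ge1}e^{anb}(B\rho^n)^{1-a}.
\]
The series converges when $a$ is small.
\end{proof}

\subsection{Null Sets}

Every null set $N$ lies in a null set with absorbing complement, namely
$\{x:\sum_{n\ge0}P^n(x,N)>0\}$. Fix a null set $N_0$, with absorbing complement
$\X_0$, that carries the $\pi$-singular parts of all the measures $\gamma_r$.

\begin{proposition}\label{t:null}
\begin{enumerate}
\item[\rm(i)] The chain restricted to $\X_0$ satisfies {\rm (N)}. If
$\beta_r\prec\psi$ for all $r$, one may take $\X_0=\X$.
\item[\rm(ii)] If part 3 of Theorem~\ref{t:main}, or the conclusion of
Theorem~\ref{t:ldp}, holds on all of $\X$, then {\rm (N)} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
If $N\subset\X_0$ is null, then $\gamma_r(N)=0$ for all $r$. Letting
$r\to\infty$ in \eqref{e:dom} gives $P^T(v\ind_N)=0$. If $\beta_r\prec\pi$, then
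$\gamma_r\prec\pi P=\pi$, and $N_0=\emptyset$ will do. Part (ii) is proved in
the Appendix.
\end{proof}

Apart from (N), the next section uses only the bound $e^{\delta W}Pv\le e^bv$
and the conclusions of Theorem~\ref{t:erg} and Lemma~\ref{t:dom}. These pass to
the restricted chain, so its results always hold on $\X_0$.

\section{Multiplicative Ergodic Theory}

From here until the Appendix we assume (DV3+) and (N).

\begin{theorem}[Multiplicative Mean Ergodic Theorem]\label{t:mmet}
For each $M>0$ there are $B<\infty$ and $\rho<1$ with the following property.
Let $F$ be real with $\|F\|_{W_0}\le M$, and let
$\lambda=\lim_n\op{P_f^n}^{1/n}$. Then $\lambda>0$, and there are a function
$\cf$ and a probability measure $\cmu$ with
\[
P_f\cf=\lambda\cf,\quad\cmu P_f=\lambda\cmu,\quad\cmu(\cf)=1,\quad
\cmu(v)\le B,\quad v^{-B}\le\cf\le Bv,
\]
such that
\begin{equation}\label{e:gap}
\op{\lambda^{-n}P_f^n-\cf\otimes\cmu}\le B\rho^n,\qquad n\ge0 .
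\end{equation}
\end{theorem}

Here $(\cf\otimes\cmu)g=\cmu(g)\cf$. In the proof all functions are real;
\eqref{e:gap} extends to complex functions by taking real and imaginary parts.
Constants may depend on $M$ and on the chain, but \emph{never on $F$}. We write
$\clU=\{u:0\le u\le v\}$.

\subsection{A Dichotomy}\label{s:dich}

By the choice of $W_0$, the function $2MW_0-\delta W$ is bounded above. Hence
there is $R\ge1$ such that
\begin{equation}\label{e:R}
e^{2MW_0}Pv\le Rv .
\end{equation}

\begin{lemma}\label{t:cs}
We have $R^{-1}\le\lambda\le R$. The kernel $K:=P_f/\lambda$ satisfies
$\op K\le R^2$ and
\begin{equation}\label{e:cs}
(K^nu)^2\le R^{3n}\,v\,P^nu,\qquad (P^nu)^2\le R^{3n}\,v\,K^nu,\qquad u\in\clU .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:R}, each of $P_f$, $P_{f^2}$ and $P_{1/f}$ has norm at most $R$.
Cauchy--Schwarz on path space gives
\[
(P_f^nu)^2\le(P_{f^2}^nu)(P^nu)\le R^nv\,P^nu,\qquad
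(P^nu)^2\le(P_{1/f}^nu)(P_f^nu)\le R^nv\,P_f^nu .
\]
The second bound with $u=1$ shows that $\lambda\ge R^{-1}$. The remaining claims
follow.
\end{proof}

\begin{lemma}\label{t:krein}
There is a positive linear functional $\mu$ on $\Lv$ with $\mu(v)=1$ and
$\mu K=\mu$.
\end{lemma}

\begin{proof}
Suppose that some $g\in\Lv$ satisfies $g-Kg\ge v$. For $z>1$ close to $1$ we
have $zg-Kg\ge0$. Since $K$ has spectral radius $1$,
$g=\sum_{n\ge0}z^{-n-1}K^n(zg-Kg)\ge0$. Then $g\ge v$ and
$Kg\le(1-1/\|g\|)g$. Thus $\op{K^n}\le\|g\|(1-1/\|g\|)^n$, which is impossible
for spectral radius $1$.

If $\|v-(g-Kg)\|<1$, a multiple of $g$ would be such a function. So $v$ is at
distance $1$ from the range of $g\mapsto g-Kg$. By Hahn--Banach, some $\mu$ of
norm $1$ vanishes on this range and has $\mu(v)=1$. It is positive because
$\mu(u)=1-\mu(v-u)\ge0$ for $u\in\clU$.
\end{proof}

\begin{lemma}[Dichotomy]\label{t:dich}
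Let $0<\epsilon\le\frac12$. There are integers $m,n\ge1$, constants
$\sigma,\kappa\in(0,1]$ and a bounded function $s\ge0$, none depending on $F$,
such that $\mu(s)\ge\kappa$ and, for $u\in\clU$:
\begin{enumerate}
\item[\rm(a)] if $\pi(u)\le\sigma$, then $K^mu\le\epsilon v$, and hence
$\mu(u)\le\epsilon$;
\item[\rm(b)] if $\pi(u)>\sigma$, then $K^nu\ge s$, and hence $\mu(u)\ge\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (N), choose $m\ge T$ such that
$\|P^m(v\ind_{N_0})\|\le\theta:=\epsilon^2R^{-3m}/3$. Then choose $r$ with
$e^{mb}\epsilon_r\le\theta$. On $\X_0$ the measure $\gamma_r$ has a density $p$
with respect to $\pi$, and $\pi(pv)<\infty$. For every $j$,
\[
\gamma_r(u\ind_{\X_0})\le j\,\pi(u)+\pi(pv\ind_{\{p>j\}}).
\]
So there is $\sigma\in(0,1]$ such that $e^{mb}\gamma_r(u\ind_{\X_0})\le\theta$
whenever $\pi(u)\le\sigma$. For such $u$, \eqref{e:dom} gives
$P^m(u\ind_{\X_0})\le2\theta v$. Hence $P^mu\le3\theta v$, and
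$K^mu\le\epsilon v$ by \eqref{e:cs}.

(b) Choose $j$ with $\pi(v\ind_{\{v>j\}})\le\sigma/2$. By Theorem~\ref{t:erg}
and dominated convergence, we can choose $n$ so that the set
$Y=\{v\le n,\ jd_n\le\sigma/4\}$ satisfies $\pi(v\ind_{Y^c})\le\sigma$. If
$\pi(u)>\sigma$, then on $Y$,
\[
P^nu\ge P^n(u\wedge j)\ge\pi(u\wedge j)-jd_n\ge\sigma/4 .
\]
By \eqref{e:cs}, $K^nu\ge s:=2\kappa v\ind_Y$, where
$2\kappa=(\sigma/4n)^2R^{-3n}$. Part (a) gives $\mu(v\ind_{Y^c})\le\frac12$, so
$\mu(s)\ge\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:mmet}}\label{s:conv}

We use repeatedly that $\mu(|Kg|)\le\mu(K|g|)=\mu(|g|)\le\|g\|$.

\medskip\noindent\textit{Step 1: The powers of $K$ are bounded.}
Take $m,\sigma,\kappa,s$ from Lemma~\ref{t:dich} with $\epsilon=\frac12$, and
apply it to $u=|g|/\|g\|$. In case (a), $\|K^mg\|\le\frac12\|g\|$. In case (b),
$\|g\|\le\mu(|g|)/\kappa$, so $\|K^mg\|\le D\mu(|g|)$ with $D=R^{2m}/\kappa$. By
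induction,
\begin{equation}\label{e:df}
\|K^{jm}g\|\le\max\{2^{-j}\|g\|,\ D\mu(|g|)\},\qquad j\ge0 .
\end{equation}
In particular $\op{K^k}\le B_1:=DR^{2m}$ for all $k$.

\medskip\noindent\textit{Step 2: Cancellation.}
Take $n',\kappa',s'$ from Lemma~\ref{t:dich} with $\epsilon'=1/(4DB_1)$. Let
$\mu(g)=0$ and $\|g\|\le1/B_1$, and put $g_k=K^kg$. The positive and negative
parts $g_k^\pm$ lie in $\clU$, and $\mu(g_k^\pm)=\frac12\mu(|g_k|)$. If
$\mu(|g_k|)>2\epsilon'$, both parts must fall under case (b). Then
\[
|g_{k+n'}|\le(K^{n'}g_k^+-s')+(K^{n'}g_k^--s'),
\qquad\text{so}\qquad
\mu(|g_{k+n'}|)\le\mu(|g_k|)-2\kappa' .
\]
The sequence $\mu(|g_k|)$ is nonincreasing and lies in $[0,1]$. It is therefore
at most $2\epsilon'$ at $k_0=n'\lceil1/\kappa'\rceil$. Choose $j$ with
$2^j\ge2B_1$ and set $\ell=k_0+jm$. Applying \eqref{e:df} to $g_{k_0}$ gives
$\|g_\ell\|\le1/(2B_1)$. Thus $K^\ell$ has norm at most $\frac12$ on the
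$K$-invariant subspace $\ker\mu$. With $\rho=2^{-1/\ell}$,
\begin{equation}\label{e:ker}
\|K^kg\|\le2B_1\rho^k\|g\|\qquad\text{whenever }\mu(g)=0 .
\end{equation}

\medskip\noindent\textit{Step 3: The limit.}
Since $\mu(K1-1)=0$, \eqref{e:ker} shows that $K^k1$ converges at rate $\rho^k$
to a function $\cf$. It satisfies $0\le\cf\le B_1v$, $K\cf=\cf$ and
$\mu(\cf)=\mu(1)\ge\kappa/\sup s$. Put $\cmu=\mu/\mu(1)$. Then \eqref{e:gap}
follows from \eqref{e:ker} and the identity
\[
K^kg-\cmu(g)\cf=K^k\big(g-\cmu(g)\big)+\cmu(g)\,(K^k1-\cf).
\]
If $u_k\in\clU$ decrease pointwise to $0$, then $\pi(u_k)\to0$, so
$\mu(u_k)\to0$ by Lemma~\ref{t:dich}(a) with $\epsilon$ arbitrary. Hence $\cmu$
is integration against a probability measure.

\medskip\noindent\textit{Step 4: The lower bound on $\cf$.}
The function $u=\cf/\|\cf\|$ has norm $1$ and is fixed by $K$. This excludes
case (a), so $\pi(u)>\sigma$. For $F=0$, Lemma~\ref{t:dom} and
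Theorem~\ref{t:erg} show that \eqref{e:gap} reads
$\op{P^k-1\otimes\pi}\le B\rho^k$. Since $V\ge1$, there is thus a constant $c$
such that for each $x$, some $k\le cV(x)$ satisfies
\[
P^ku\,(x)\ge\sigma-B\rho^kv(x)\ge\sigma/2 .
\]
By \eqref{e:cs}, $\sigma^2/4\le R^{3cV(x)}v(x)u(x)$. Since
$\|\cf\|\ge\mu(\cf)\ge\kappa/\sup s$, this gives $\cf\ge v^{-B}$ after enlarging
$B$. \qed

\subsection{Complex Parameters}

The proof of Theorem~\ref{t:main} does not use this subsection. Because the
constants in Theorem~\ref{t:mmet} are uniform, the usual perturbation argument
\cite[Chapter~VII]{Kato} also yields \cite[Theorem~3.1]{KM}.

\begin{theorem}\label{t:complex}
Given $M,\bar a>0$, there are $\bar\omega,b_0>0$ and $B_0<\infty$ such that the
following hold for all real $F$ with $\|F\|_{W_0}\le M$ and all $\alpha$ in
$\Omega=\{a+i\omega:|a|\le\bar a,\ |\omega|\le\bar\omega\}$.
\begin{enumerate}
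\item[\rm(i)] The kernel $e^{\alpha F}P$ has a simple isolated eigenvalue
$e^{\Lambda(\alpha F)}$ in $\Lv$ whose modulus is the spectral radius, and
$\Lambda(\alpha F)$ is analytic in $\alpha$. For real $\alpha$ this is the
generalized principal eigenvalue: if $s\ge0$ is bounded, $\psi(s)>0$ and
$\zeta>0$, then $\sum_n\zeta^{-n}(e^{\alpha F}P)^ns$ converges exactly when
$\zeta>e^{\Lambda(\alpha F)}$.
\item[\rm(ii)] There are an eigenfunction $\cf_\alpha\in\Lv$ and an eigenmeasure
$\cmu_\alpha$ for this eigenvalue, with $|\cmu_\alpha|(v)<\infty$ and
$\cmu_\alpha(\X)=\cmu_\alpha(\cf_\alpha)=1$.
\item[\rm(iii)]
$\big|\E_x[e^{\alpha S_n-n\Lambda(\alpha F)}]-\cf_\alpha(x)\big|
\le|\alpha|\,v(x)\,e^{B_0-b_0n}$ for all $x$ and $n\ge1$.
\end{enumerate}
Also, $a\mapsto\Lambda(F_0+aF)$ is real-analytic for all real $F_0,F\in\LWo$.
\end{theorem}

\begin{proof}
Let $F_0$ be real with $\|F_0\|_{W_0}\le\bar aM$. Use \eqref{e:R} and
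Theorem~\ref{t:mmet} with $(\bar a+1)M$ in place of $M$. All estimates below are
uniform in $F_0$ and $F$.

The kernel $K_z=e^{F_0+zF-\Lambda(F_0)}P$ is a power series in $z$ whose
coefficients have norm at most $R^2$, since $|F|^k/k!\le e^{|F|}$. Let
$\Pi_0=\lim K_0^n$ and $d=(1-\rho)/3$. By \eqref{e:gap}, the resolvent
\[
(\zeta-K_0)^{-1}=\frac{\Pi_0}{\zeta-1}+\sum_{n\ge0}\zeta^{-n-1}(K_0^n-\Pi_0)
\]
is uniformly bounded on $\{|\zeta|\ge1-2d,\ |\zeta-1|\ge d\}$. By the Neumann
series, $(\zeta-K_z)^{-1}$ is bounded there too, and analytic in $z$, for $|z|$
less than a uniform $z_0>0$. Its Cauchy integral over $|\zeta-1|=d$ is a
projection $\Pi_z=\Pi_0+O(|z|)$. Note that $\|\Pi_01\|\ge1/B$. After decreasing
$z_0$, therefore, $\Pi_z$ has rank one and $\Pi_z1\ne0$. Hence
$K_z\Pi_z=k_z\Pi_z$, with $k_z$ analytic and $|k_z-1|<d$. The rest of the
spectrum lies inside the circle $|\zeta|=1-2d$, and integrating over that circle
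gives
\begin{equation}\label{e:pert}
\op{k_z^{-n}K_z^n-\Pi_z}=O\Big(\Big(\frac{1-2d}{1-d}\Big)^n\Big).
\end{equation}
Write $\Pi_z=(\Pi_z1)\otimes\mu_z$, so that $\mu_z(1)=\mu_z(\Pi_z1)=1$. By
\eqref{e:pert}, evaluated at a point where $\Pi_z1\ne0$, the functional $\mu_z$
is a norm limit of measures, and hence a measure.

For real $z$, Theorem~\ref{t:mmet} shows that the spectral radius of $K_z$ is an
eigenvalue, so it equals $k_z$. Thus $\Lambda(F_0)+\log k_z$ continues
$\Lambda(F_0+zF)$ analytically. Now take $F_0=aF$, $z=\alpha-a$ and
$\bar\omega=z_0/2$. The continuations agree on overlapping discs by the identity
theorem. This gives (ii), the first part of (i), and (iii) without the factor
$|\alpha|$. The error in (iii) is analytic for $|\alpha|<z_0$ and vanishes at
$0$, so the Schwarz lemma supplies this factor. For $|\alpha|\ge z_0$ it
suffices to enlarge $B_0$.

Finally, let $\alpha$ be real and $\psi(s)>0$. Irreducibility gives
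$\cmu_\alpha(s)=\sum_{n\ge1}2^{-n}\cmu_\alpha(K_0^ns)>0$, and the last claim of
(i) follows from \eqref{e:gap}.
\end{proof}

\section{Entropy and Duality}

Let $\clL$ be the space of real functions in $\LWo$, and $\clL'$ its algebraic
dual. We regard $\mathcal P=\{\nu\in\clM_1:\nu(W_0)<\infty\}$ as a subset of
$\clL'$. By \eqref{e:main},
\begin{equation}\label{e:lmgf}
\Lambda(F)=\lim_n\tfrac1n\log\E_x[e^{nL_n(F)}],\qquad F\in\clL,\ x\in\X .
\end{equation}
So $\Lambda$ is convex and monotone, and $\Lambda(c)=c$ for constants. For
$\Theta\in\clL'$ set $\Lambda^*(\Theta)=\sup_{F\in\clL}[\Theta(F)-\Lambda(F)]$.

\begin{proposition}[Identification of $\Lambda^*$]\label{t:dual}
We have $\Lambda^*=I$ on $\mathcal P$. Moreover $\Lambda^*=\infty$ on
$\clL'\setminus\mathcal P$, and $I=\infty$ on $\clM_1\setminus\mathcal P$.
\end{proposition}

We first recall a formula of Donsker and Varadhan \cite{DV}, valid for any
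transition kernel, together with its standard proof by duality.

\begin{lemma}\label{t:dv}
For $\nu\in\clM_1$, $I(\nu)=\sup\{\nu(-\clH(G)):G\text{ bounded}\}$.
\end{lemma}

\begin{proof}
For a finite signed measure $\chi$, let $\varphi(\chi)$ be the infimum of
$H(\Gamma\|\nu\odot P)$ over probability measures $\Gamma$ with first marginal
$\nu$ and second marginal $\chi$. By disintegration, $\varphi(\nu)=I(\nu)$. The
function $\varphi$ is convex. It is lower semicontinuous for the duality with
bounded functions, because the densities in a sublevel set of relative entropy
form a weakly compact subset of $L_1$ (Dunford--Pettis).

For bounded $G$ let $\check P(x,dy)=e^{G(y)}P(x,dy)/Pe^G(x)$. For $\Gamma$ as
above,
\[
\chi(G)-H(\Gamma\|\nu\odot P)=\nu(\log Pe^G)-H(\Gamma\|\nu\odot\check P).
\]
So the convex conjugate of $\varphi$ is $G\mapsto\nu(\log Pe^G)$. Now apply the
Fenchel--Moreau theorem at $\chi=\nu$.
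\end{proof}

\begin{proof}[Proof of Proposition~\ref{t:dual}]
Suppose that $\Lambda^*(\Theta)<\infty$. The bound
$a\Theta(F)\le\Lambda^*(\Theta)+\Lambda(aF)$, valid for all $a\in\RR$, shows
that $\Theta(1)=1$ and that $\Theta$ is positive. Integrating
$P\cf=\lambda e^{-F}\cf$ against $\pi$ gives
\[
1-e^{-\Lambda(F)}=\pi\big((1-e^{-F})\cf\big)\big/\pi(\cf).
\]
Let $F_k\in\clL$ decrease pointwise to $0$, and let $a>0$. The bounds
$v^{-B}\le\cf\le Bv$ hold uniformly for $F=aF_k$, so $\Lambda(aF_k)\to0$ by
dominated convergence. Hence $\limsup_k\Theta(F_k)\le\Lambda^*(\Theta)/a$. As $a$
is arbitrary, $\Theta(F_k)\to0$. Thus $\Theta$ is integration against a measure
in $\mathcal P$.

If $G$ is bounded, so is $F=-\clH(G)$, and $P_fe^G=e^G$ gives $\Lambda(F)=0$. By
Lemma~\ref{t:dv}, $I\le\Lambda^*$ on $\mathcal P$.

Conversely, let $\nu\in\clM_1$, let $F\in\clL$ satisfy $\nu(F^-)<\infty$, and
let $c>\Lambda(F)$. The function $u=\sum_{n\ge0}e^{-cn}P_f^n1$ lies in $\Lv$,
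with $u\ge1$ and $\log(u/Pu)\ge F-c$. Put $u_k=u\wedge k$. Considering the sets
$\{u\le k\}$ and $\{u>k\}$ separately, we find
$\log(u_k/Pu_k)\ge\min(F-c,0)$. By Lemma~\ref{t:dv} and Fatou's lemma,
\[
I(\nu)\ge\liminf_k\nu\big(\log(u_k/Pu_k)\big)\ge\nu(F)-c .
\]
This gives $I\ge\Lambda^*$ on $\mathcal P$. Taking $F=W_0$ gives $I=\infty$
outside $\mathcal P$.
\end{proof}

\section{Large Deviations Asymptotics}

We use the G\"artner--Ellis theorem in its projective form
\cite[Corollary~4.6.11(a)]{DZ}. Let $\clL$ be a real vector space, and give
$\clL'$ the topology and the $\sigma$-field generated by the evaluations.
Suppose that, for random elements $L_n$ of $\clL'$, the limit \eqref{e:lmgf}
exists, is finite, and is differentiable on each finite-dimensional subspace.
Then $L_n$ satisfies the LDP in $\clL'$ with the convex rate function
$\Lambda^*$, which has compact sublevel sets.

\begin{proof}[Proof of Theorem~\ref{t:ldp}]
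The function $\Lambda$ is convex, and differentiable along lines by
Theorem~\ref{t:complex}. It is therefore differentiable on finite-dimensional
subspaces, and the LDP holds in $\clL'$. By Proposition~\ref{t:dual}, $I$ and
$\Lambda^*$ have the same sublevel sets. These lie in $\mathcal P$, as do all
the $L_n$, and the two topologies agree on $\mathcal P$.

It remains to transfer the bounds to $E\in\mathcal F$. Each
$\nu\in E^\circ\cap\mathcal P$ lies in an open cylinder $O\subset\clL'$ with
$O\cap\mathcal P\subset E$, which gives the lower bound. If $c<\inf_{\bar E}I$,
cover the compact set $\{\Lambda^*\le c\}$ by finitely many open cylinders that
miss $E\cap\mathcal P$. The complement of their union is closed and measurable,
contains $E\cap\mathcal P$, and has $\Lambda^*>c$ on it. This gives the upper
bound.
\end{proof}

\appendix
\section{Necessity of Condition (N)}

\begin{proof}[Proof of Proposition~\ref{t:null}(ii)]
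It suffices to treat a null set $N$ with absorbing complement. Almost surely, a
path that is in $N$ at time $n$ has then been in $N$ at all earlier times. We
first show that
\begin{equation}\label{e:pt}
P^n(x,N)^{1/n}\to0,\qquad x\in\X .
\end{equation}

Suppose that \eqref{e:main} holds on $\X$, and take $F=a\ind_N$ with $a>0$.
Starting outside $N$ shows that $e^{\Lambda(F)}=1$. Hence
$e^{an}P^n(x,N)\le\E_x[e^{S_n}]$ is bounded in $n$ for every $x$. As $a$ is
arbitrary, \eqref{e:pt} follows.

Suppose instead that the LDP holds from every $x$. The lower bound from a point
outside $N$ forces $I=\infty$ on the open set $\{\nu:\nu(N)>0\}$. The upper
bound for the closed set $\{\nu:\nu(N)=1\}$ then gives \eqref{e:pt}.

To deduce (N), fix $r$ and write $\epsilon=\epsilon_r$, $\gamma=\gamma_r$ and
$u_k=P^{kT}(v\ind_N)$. Since $u_1$ vanishes outside $N$, \eqref{e:dom} gives
$u_1\le\epsilon u_0+\gamma(v)\ind_N$. Therefore
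\[
u_{k+1}\le\epsilon u_k+\gamma(v)P^{kT}(\cdot,N).
\]
By \eqref{e:pt}, $u_k(x)=O(\epsilon^k)$ for each $x$. So the indicators of the
sets $A_k=\{u_k>(2\epsilon)^k\}$ tend to $0$ pointwise, and
$\gamma(v\ind_{A_k})\le\epsilon$ for large $k$. For such $k$, \eqref{e:dom}
gives
\[
\|u_{k+1}\|\le\epsilon\|u_k\|+\gamma(u_k)
\le2\epsilon\|u_k\|+\gamma(v)(2\epsilon)^k .
\]
Thus $\limsup_k\|u_k\|^{1/k}\le2\epsilon_r$ for every $r$. Since
$\op P\le e^b$, condition (N) follows.
\end{proof}

\end{document}
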